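\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,csquotes}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\OPT}{\mathrm{Opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\title{The Pareto Frontier of Deterministic Auctions:\\ Approximation and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

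\begin{document}
\maketitle

\begin{abstract}
Every deterministic truthful single-item auction yields an expected welfare and an expected revenue. We study the problem of computing the Pareto frontier of these pairs when values are independent. Diakonikolas, Papadimitriou, Pierrakos and Singer (2012) gave a fully polynomial-time approximation scheme (FPTAS) for two buyers and left three or more buyers as their main open problem. They conjectured that an FPTAS exists for every fixed number of buyers, and that for an unbounded number the problem is inapproximable and PSPACE-complete.

We settle all three conjectures. For any number of buyers with arbitrary finite distributions, the whole frontier can be approximated within $1-\eps$ in time $g(\eps)$ times a fixed polynomial in the input length. Unless $\mathrm{P}=\mathrm{NP}$, there is no FPTAS, even for three buyers with regular distributions. With an unbounded number of buyers, the exact problem is NEXP-complete. Both the algorithm and the lower bounds come from the Lagrangian description of the randomized frontier, through the ties that arise at a critical multiplier.
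\end{abstract}

\section{Introduction}

For a single item and independent values, welfare is maximized by the auction of \citet{vic61} and revenue by the auction of \citet{mye81}. Both auctions are deterministic and easy to compute. A seller who cares about both objectives, such as a government selling a license, needs the auctions that lie between these two.

If the seller may randomize, the trade-off is well understood. One maximizes a weighted sum of the objectives, varies the weight, and fills the gaps with lotteries. A seller who must determine the winner from the bids alone faces a different problem. The deterministic frontier need not be convex, so weighted sums can miss large parts of it. It can have exponentially many points, and deciding whether a given pair is attainable is weakly NP-hard. \citet{dpps12} proved these facts and gave an FPTAS for two buyers. Their dynamic program uses the planar structure of two-buyer auctions, and they report that attempts to obtain even a PTAS for three independent buyers failed. This leaves the following question.

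\begin{displayquote}
\textbf{(Question 1)} \emph{With three or more independent buyers, can the deterministic Pareto frontier be approximated to any fixed precision in polynomial time?}
\end{displayquote}
\noindent We show that it can, even when the number of buyers is part of the input.

\citet[Section~6]{dpps12} also proposed a complexity classification: an FPTAS for each fixed number of buyers, and PSPACE-completeness and inapproximability in general. So we also ask:

\begin{displayquote}
\textbf{(Question 2)} \emph{Is there an FPTAS for three independent buyers? What is the complexity of the exact problem with many buyers?}
\end{displayquote}
\noindent There is no FPTAS unless $\mathrm{P}=\mathrm{NP}$, and the exact problem is NEXP-complete.

\subsection{Our Contributions and Techniques}

We work in the model of \citet{dpps12}: one item, $n$ buyers, and independent, explicitly given finite distributions, which need not be identical. Table~\ref{tab:results} compares our results with theirs.

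\xhdr{An approximation scheme for any number of buyers (Section~\ref{sec:approx}).}
In time $2^{2^{\poly(1/\eps)}}$ times a fixed polynomial in the input length, we compute a list of deterministic auctions that matches every deterministic auction within a factor $1-\eps$ in both objectives (Theorem~\ref{thm:eptas}). This is an efficient polynomial-time approximation scheme (EPTAS). The guarantee is multiplicative on the entire frontier, including the parts where welfare or revenue is far below its maximum. So the problem is not hard to approximate within any constant factor.

\xhdr{Lower bounds (Section~\ref{sec:hard}).}
The dependence on $1/\eps$ cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$, even for three regular buyers (Theorem~\ref{thm:nofptas}). When $n$ is part of the input, deciding whether a target pair is attainable is NEXP-complete (Theorem~\ref{thm:nexp}). The problem is thus PSPACE-hard, but it is not in PSPACE unless $\mathrm{PSPACE}=\mathrm{NEXP}$.

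\begin{table}[t]
\centering
\caption{The deterministic frontier with independent values. The two middle columns refer to \citet{dpps12}. ``No FPTAS'' assumes $\mathrm{P}\ne\mathrm{NP}$.}
\label{tab:results}
\begin{tabular}{lccc}
\toprule
\textbf{Problem} & \textbf{Known} & \textbf{Conjectured} & \textbf{This paper}\\
\midrule
Approximation, fixed $n\ge3$ & open & FPTAS & EPTAS, no FPTAS\\
Approximation, general $n$ & open & inapproximable & EPTAS, no FPTAS\\
Exact, general $n$ & NP-hard & PSPACE-complete & NEXP-complete\\
\bottomrule
\end{tabular}
\end{table}

\xhdr{Technique: ties in the Lagrangian.}
We start from the method that \citet{bccf26} use for randomized mechanisms. They iron a mixed welfare--revenue curve, follow the optimal auction as the multiplier grows, and bridge each jump by a lottery between two tied optima. We cut each jump into exchanges that involve only two buyers, and let the other buyers' bids play the role of the lottery. This works whenever those bids have no heavy atom. If they have one, we isolate a core of $\poly(1/\eps)$ buyers. The Lagrangian path handles the profiles in which some outside buyer departs from her most likely value. The remaining profiles form a small market, for which we prove a structure theorem.

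For the lower bounds we build markets in which the Lagrangian is almost indifferent among all allocations on a box of profiles. The near-optimal auctions then lie along a line of slope $-1$, so that a welfare bound and a revenue bound together impose an integer equation. One digit of that integer records the value of a packing problem.

\subsection{Related Work}

\xhdr{Pareto frontiers in auctions.}
Optimizing a mixture of welfare and revenue goes back to \citet{ms83} and \citet{ls04}. \citet{bccf26} use such mixtures to describe the frontier between revenue and buyers' surplus for randomized mechanisms and i.i.d.\ buyers, and then study bargaining solutions on it. They do not consider computational complexity. The closest work to ours is \citet{dpps12}. Besides the results above, they show that the exact problem is in PSPACE when every support has size two; we do not determine the complexity of that special case. \citet{dp11} give simple auctions with constant fractions of both optima for regular buyers.

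\xhdr{Deterministic mechanisms.}
Other agents' reports serve as a source of randomness in \citet{afghis05} and, for Bayesian incentive constraints and atomless types, in \citet{chls19}. \citet{lrtwzz25} study which revenue--welfare pairs deterministic auctions attain and identify distributional regimes in which they match randomized ones. Corollary~\ref{cor:convex} is a quantitative statement of this kind for finite supports. \citet{pp11} view a three-buyer auction as a packing of axis-parallel segments and prove that revenue maximization is APX-hard for correlated values. We use their geometric view. Their reduction stores the instance in the correlation, which is not available to us.

\xhdr{Bi-objective optimization.}
Approximate Pareto sets are studied by \citet{py00}. Walking between tied Lagrangian optima by local exchanges is familiar from budgeted spanning trees and matchings \citep{rg96,bbgs11}. Our reductions use the representation of subdivided graphs by lines in three dimensions \citep[cf.][]{cc07}, and a choice of exponents based on the convexity argument of \citet{beh46}.

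\section{Preliminaries}

\xhdr{Environment.}
A \emph{market} $\cI$ has one item and buyers $[n]=\{1,\dots,n\}$. Buyer $i$ has a value $v_i$ in a finite set $V_i$ of nonnegative rationals, with rational probabilities $f_i(v_i)>0$. Values are independent. We write $V=\prod_iV_i$ and $q_i(p)=\Pr[v_i\ge p]$, and $|\cI|$ for the binary length of the input. For $x\in V_i$, let $x^+$ be the next larger value, or $\infty$ if there is none. An \emph{$i$-line} is a set of profiles obtained by fixing $v_{-i}$.

\xhdr{Auctions.}
An \emph{auction} is a map $A:V\to\{0\}\cup[n]$ that names the winner, with $0$ meaning no sale. It must be \emph{monotone}: a winner still wins if her value increases. The \emph{price} $p_i(v_{-i})\in V_i\cup\{\infty\}$ is the least value at which $i$ wins on the given line, and the winner pays her price. Every deterministic, dominant-strategy incentive compatible, ex-post individually rational mechanism has a monotone allocation and charges at most these payments. So nothing is lost by restricting attention to auctions in this sense.

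\xhdr{Outcomes and the Pareto frontier.}
The \emph{outcome} of $A$ is the pair $\out(A)=(\Wel(A),\Rev(A))$, consisting of the winner's expected value and expected payment. Inequalities, maxima and absolute values of vectors are coordinatewise. Let $\OPT=\max_A\out(A)$; its two coordinates may come from different auctions.

\begin{definition}[$\eps$-cover]
A list of auctions is an \emph{$\eps$-cover} if for every auction $A$ it contains an auction $B$ with $\out(B)\ge(1-\eps)\out(A)$.
\end{definition}

An algorithm outputs each auction as a circuit that computes the winner. Ours also reports the outcomes. An FPTAS computes an $\eps$-cover in time $\poly(|\cI|,1/\eps)$. The \emph{exact problem} asks, given $\cI$ and a rational vector $y$, whether some auction has $\out(A)\ge y$.

\subsection{Additional Notation}

\xhdr{Posted prices and virtual values.}
Let $c_i(p)=\big(\E[v_i\ind{v_i\ge p}],\,p\,q_i(p)\big)$, with $c_i(\infty)=0$. Then
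\begin{equation}\label{eq:lines}
\out(A)=\sum\nolimits_i\E\big[c_i(p_i(v_{-i}))\big].
\end{equation}
The virtual value is $\psi_i(x)=x-(x^+-x)q_i(x^+)/f_i(x)$, with $\psi_i(x)=x$ at the largest value. Buyer $i$ is \emph{regular} if $\psi_i$ is nondecreasing. Since $c_i(x)-c_i(x^+)=f_i(x)\,(x,\psi_i(x))$, telescoping gives Myerson's identity
\begin{equation}\label{eq:virtual}
\out(A)=\sum\nolimits_i\E\big[(v_i,\psi_i(v_i))\,\ind{A(v)=i}\big].
\end{equation}

\xhdr{Contributions and shares.}
The \emph{contribution} of a set of profiles is the expectation of the pair (winner's value, payment) times the indicator of the set. It is nonnegative. The \emph{share} of a vector $y$ is $\|y\|=y_1/\Wel(A)+y_2/\Rev(A)$, with $0/0=0$, and the share of a set is the share of its contribution. Disjoint sets have total share at most $2$. Raising prices always yields an auction, and the outcome falls by at most the contribution of the profiles that become unsold.

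\xhdr{Modes.}
Fix a most likely value $m_i$ of each buyer, and call her \emph{off mode} if $v_i\neq m_i$. Let $\rho_i=1-f_i(m_i)$, and number the buyers so that $\rho_1\ge\dots\ge\rho_n$. Define
\[
\alpha=\prod_{i\ge3}(1-\rho_i),\qquad \beta=\max_{i,p}c_i(p)\le\OPT,\qquad \tau_i=\max_{p>m_i}c_i(p),
\]
where $p$ ranges over $V_i\cup\{\infty\}$. If we omit at most two buyers, each profile of the others has probability at most $\alpha$.

\section{Approximating the Pareto Frontier}\label{sec:approx}

This section answers Question 1.

\begin{theorem}\label{thm:eptas}
For every market $\cI$ and every $\eps\in(0,1/2]$, an $\eps$-cover can be computed deterministically in time $2^{2^{\poly(1/\eps)}}\cdot\poly(|\cI|)$.
\end{theorem}

Section~\ref{sec:few} treats markets with few buyers. Section~\ref{sec:lagrange} develops the Lagrangian path, and Section~\ref{sec:combine} combines the two.

\subsection{Warm-Up: Few Buyers}\label{sec:few}

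\begin{proposition}\label{prop:few}
For $k$ buyers and $\eps\in(0,1/2]$, an $\eps$-cover can be computed in time $2^{(k/\eps)^{O(k)}}\cdot\poly(|\cI|)$.
\end{proposition}

We show that each buyer's price needs only a bounded amount of information about the other bids. The main operation is the following. Fix an auction $A$ and a buyer $j$. Let $\sigma(x)$ be the expected contribution of sales to buyers other than $j$, conditional on $v_j=x$.

\begin{lemma}[Copying]\label{lem:copy}
Let $\pi:V_j\to V_j$ be such that $j$ wins at $(\pi(x),v_{-j})$ whenever she wins at $(x,v_{-j})$. Keep the prices of $j$, and compute all other prices as if $j$ had bid $\pi(v_j)$. The result is an auction, in which $\sigma(x)$ is replaced by $\sigma(\pi(x))$.
\end{lemma}

\begin{proof}
A buyer $i\ne j$ accepts her new price at $(x,v_{-j})$ exactly when $A(\pi(x),v_{-j})=i$. There is at most one such buyer, and if there is one then $j$ does not win at $(x,v_{-j})$. The claim about $\sigma$ follows from independence.
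\end{proof}

We also need a fact about weighted sets, proved in Appendix~\ref{app:pieces}.

\begin{lemma}[Pieces]\label{lem:pieces}
Given a finite set with positive weights and an integer $D\ge2$, one can compute in polynomial time a partition into $O(D^8)$ \emph{pieces} with the following property. Every coloring of the set with at most $D$ colors can be replaced by a coloring that uses the same colors, is constant on pieces, and gives each color at least $1-1/D$ times its former weight.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Let $D=\lceil7k/\eps\rceil$, $\gamma=1/D$ and $L=2D^2$. For each buyer $j$ define \emph{grid prices} $t_1<t_2<\cdots$ as follows. Put $t_0=-\infty$ and $u_l=\Pr[v_j>t_l]$, and let $t_{l+1}$ be the largest value with $q_j(t_{l+1})\ge(1-\gamma)u_l$. Stop when $u_l=0$ or $l=L$. By maximality, $u_{l+1}<(1-\gamma)u_l$.

The values above the last grid price form the \emph{tail}, which may be empty. Cut the other values just below each grid price, obtaining at most $L+1$ \emph{bands}. Partition each band by Lemma~\ref{lem:pieces} with weights $f_j$, and count a nonempty tail as one more piece. Each buyer has $D^{O(1)}$ pieces, and they depend only on the market.

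We transform an arbitrary auction in three steps. Shares always refer to the current auction.

\xhdr{Step 1: When a buyer is in her tail, no other buyer wins.}
Treat each buyer $j$ with a nonempty tail in turn. Consider the $2D$ intervals $(t_{(s-1)D},t_{sD}]$. Since $(1-\gamma)^D\le1/2$, each has probability $u_{(s-1)D}-u_{sD}\ge u_{sD}\ge u_L$, and $u_L$ is the probability of the tail. Since $\sum_xf_j(x)\|\sigma(x)\|\le2$, some two of the intervals together account for at most $2\gamma$ of this sum.

Let $\pi$ send the first of them to a tail value that maximizes the welfare coordinate of $\sigma$ over the tail. Let it send the second to a tail value that maximizes the revenue coordinate, and fix all other values. As $\pi(x)\ge x$, Lemma~\ref{lem:copy} applies. Then set the other buyers' prices to $\infty$ whenever $v_j$ is in the tail. The first interval now supplies at least the welfare removed from the tail, and the second supplies at least the revenue. So we keep a fraction $1-2\gamma$ of the outcome.

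\xhdr{Step 2: Every finite price is a grid price or a tail value.}
Raise each price $p\in(t_l,t_{l+1}]$ to $t_{l+1}$. We have $q_j(t_{l+1})\ge(1-\gamma)u_l\ge(1-\gamma)q_j(p)$. Neither the price nor the mean value given acceptance decreases, so $c_j(t_{l+1})\ge(1-\gamma)c_j(p)$. By \eqref{eq:lines} we keep a fraction $1-\gamma$.

\xhdr{Step 3: Prices depend only on the pieces of the other bids.}
Treat each buyer $j$ in turn. By Step 2, whether she wins does not change as her value moves within a band. Hence Lemma~\ref{lem:copy} applies to any $\pi$ that maps each band into itself and fixes the tail values.

Divide $\sigma(x)$ coordinatewise by the current outcome, and write the result as $\hat\sigma(x)=\|\sigma(x)\|\,(\theta_x,1-\theta_x)$ with $\theta_x\in[0,1]$. Split $[0,1]$ into $D$ intervals of length $\gamma$, and color $x$ by the interval containing $\theta_x$. For each band and each color in it, choose a representative $x^*$ with the largest $\|\sigma(x^*)\|$. Every $x$ of that band and color satisfies
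\[
\hat\sigma(x^*)\ge\hat\sigma(x)-\gamma\|\sigma(x)\|\,(1,1).
\]
Sending each value to its representative would therefore lose at most a fraction $2\gamma$ of each objective. Instead, first recolor each band by Lemma~\ref{lem:pieces}, and let $\pi$ send each value to the representative of its new color. Each representative keeps a fraction $1-\gamma$ of its probability, so we keep a fraction $1-3\gamma$ of the outcome. The map $\pi$ is constant on each non-tail piece.

Copying for one buyer only replaces a price by another price of the same buyer, at the same bids of all third buyers. Thus each of these operations preserves the properties established before it. In total we keep a fraction $1-(5k+1)\gamma$.

\xhdr{Step 4: Enumeration.}
A \emph{context} is a buyer together with a piece for each other buyer. There are $N\le kD^{O(k)}$ contexts. A \emph{template} gives price $\infty$ to each context that contains a tail. It labels each other context with a grid price or with the word ``high'', which permits any tail price or $\infty$. Whether two buyers ever accept simultaneously depends only on the template. Indeed, this cannot happen if some value is in a tail; otherwise high prices are refused, and acceptance of a grid price is determined by the piece. So we can list all feasible templates in time $2^{(k/\eps)^{O(k)}}\poly(|\cI|)$.

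For a feasible template, \eqref{eq:lines} expresses the attainable outcomes as the sums of $N$ nonnegative vectors, each chosen freely from an explicit list. Add the lists one at a time. After each addition, keep one partial sum in each cell of a geometric grid of ratio $1+\gamma/N$, treating zero coordinates separately. Nonzero coordinates lie between $2^{-\poly(|\cI|)}$ and $2^{\poly(|\cI|)}$, so this takes time $\poly(N,D,|\cI|)$. It keeps a fraction $1-\gamma$ of every sum. Finally, $(5k+2)\gamma\le\eps$.
\end{proof}

\subsection{A Deterministic Lagrangian Path}\label{sec:lagrange}

We need the path for a restricted family of auctions as well as for all auctions. For a nonempty set $O$ of buyers, called \emph{outsiders}, let $E_O$ be the event that some outsider is off mode. Let $\cA_O$ be the family of auctions that sell only on $E_O$ and sell to an outsider $i$ only when $v_i>m_i$. By convention $E_\emptyset=V$, and $\cA_\emptyset$ is the family of all auctions. Put
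\[
\Delta_\emptyset=2\alpha\beta,\qquad \Delta_O=2\beta\max_{i\in O}\rho_i+\max_{i\in O}\tau_i\quad(O\ne\emptyset).
\]

\begin{proposition}\label{prop:path}
For every convex combination $y$ of outcomes of $\cA_O$, some $B\in\cA_O$ has $\out(B)\ge y-\Delta_O$. Moreover, for every integer $D\ge2$ one can compute in time $\poly(|\cI|,D)$ a list of auctions in $\cA_O$ that contains, for every such $y$, an auction $B$ with $\out(B)\ge(1-2/D)\,y-\Delta_O$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A fixed multiplier.}
A price in $V_i\cup\{\infty\}$ is \emph{allowed} if $i\notin O$ or the price exceeds $m_i$. For $\lambda\in[0,1]$, consider the mixed welfare--revenue curve, formed by the points $\big(q_i(p),\,(\lambda,1-\lambda)\cdot c_i(p)\big)$ for allowed $p$. Call $p$ \emph{tight} if its point lies on the upper concave hull. Two consecutive tight prices $p<p'$ define a \emph{block} $V_i\cap[p,p')$, whose \emph{score} is the slope of the hull between them. A buyer's scores are nondecreasing in her value. An outsider's values at or below her mode lie in no block. We treat ``no sale'' as a buyer $0\notin O$ with the single value $0$, which forms a block of score $0$.

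A \emph{$\lambda$-order} is a linear order of all blocks that respects scores and lists each buyer's blocks in the order of her values. It defines an auction in $\cA_O$: on $E_O$, the buyer whose value lies in the highest block wins. This auction maximizes $\lambda\Wel+(1-\lambda)\Rev$ over $\cA_O$. To see this, note that the height of the hull at $q_i(p)$ is the expectation of the score times $\ind{v_i\ge p}$. By \eqref{eq:lines}, the objective of any auction in $\cA_O$ is at most the expected score of its winner, with equality if its prices are tight. The auction of a $\lambda$-order has tight prices and maximizes the score at each profile of $E_O$. Its outcome and winning probabilities are computable in polynomial time by \eqref{eq:virtual} and independence.

\xhdr{Step 2: Varying the multiplier.}
The slope of the chord between two allowed prices of a buyer is an affine function of $\lambda$. Consider these polynomially many functions, together with the zero function. The points where two distinct functions agree cut $(0,1)$ into polynomially many open intervals. On each interval the tight prices, the blocks and all comparisons of scores are constant, so we can fix one order for the whole interval.

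Let $\lambda$ be an endpoint of such an interval. By continuity, tight prices remain tight at $\lambda$, and weak inequalities between scores persist. So each block splits into blocks for $\lambda$ of equal score. Listing these consecutively gives a $\lambda$-order that defines the same auction. At each interior endpoint we obtain two $\lambda$-orders, one from each side. Transform the first into the second by repeatedly exchanging adjacent blocks that the second order ranks oppositely. Such blocks have equal scores and different owners, so all intermediate orders are $\lambda$-orders.

This gives a sequence of polynomially many auctions. The first maximizes revenue over $\cA_O$, the last maximizes welfare, and any two consecutive ones are optimal for a common $\lambda<1$. Join their outcomes by a polygonal path. Some point of the path dominates $y$. If the first auction has welfare at least $y_1$, take its outcome. Otherwise some point of the path has welfare exactly $y_1$. That point is optimal for some $\lambda<1$, so its revenue is at least $y_2$.

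\xhdr{Step 3: Replacing the lottery.}
Suppose that consecutive auctions $A,A'$ differ by exchanging block $I$ of buyer $i$ with block $J$ of buyer $j$. The winner changes, say from $i$ to $j$, exactly on a set $I\times J\times Z$. Here $Z$ consists of the profiles $z$ of the remaining buyers in which nobody has a higher block. If $O\ne\emptyset$ and $i,j\notin O$, we also require that some outsider is off mode in $z$. In each case $Z$ is a product set or a difference of two product sets.

Choose an initial segment of the lexicographic order on the profiles $z$. The \emph{hybrid} runs $A'$ if $z$ lies in this segment and $A$ otherwise. On each $i$-line and each $j$-line it agrees with $A$ or with $A'$, and every other buyer wins on the same set in both. So the hybrid is an auction in $\cA_O$. By \eqref{eq:virtual}, adding $z\in Z$ to the segment changes its outcome by
\begin{equation}\label{eq:step}
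\Pr[z]\,\big(f_i(I)\,d_j(J)-f_j(J)\,d_i(I)\big),\qquad\text{where } d_i(I)=c_i(\min I)-c_i((\max I)^+).
\end{equation}
All these steps point in the same direction. We claim that each has absolute value at most $\Delta_O$. We always have $|d_i(I)|,|d_j(J)|\le\beta$. If $O=\emptyset$, then $\Pr[z]\le\alpha$. Otherwise put $\rho=\max_{l\in O}\rho_l$. If $i,j\notin O$, then $\Pr[z]\le\rho$, since $z$ has an off-mode outsider. If $i\in O$, then $f_i(I)\le\rho$ and $|d_i(I)|\le\tau_i$; the case $j\in O$ is symmetric. This proves the claim. Hence every point $(1-\theta)\out(A)+\theta\,\out(A')$ is within $\Delta_O$ of the outcome of a hybrid, which gives the first statement.

A lexicographic initial segment is a disjoint union of at most $n+1$ product sets. So we can compute the probability of its intersection with $Z$, and find the hybrid for a given $\theta$ by binary search. List the auctions of the sequence, and the hybrids for all multiples $\theta$ of $1/D$. For an arbitrary $\theta$, round up to such a multiple if $\theta\le1/2$, and down otherwise. This keeps a fraction $1-2/D$ of both $\theta$ and $1-\theta$, which gives the second statement.
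\end{proof}

In particular, randomization is worth little when $\alpha$ is small. This holds if three buyers have only small atoms, or if many buyers are moderately uncertain.

\begin{corollary}\label{cor:convex}
If $\alpha\le1/4$, then for every convex combination $y$ of outcomes there is an auction $B$ with $\out(B)\ge(1-4\alpha)y$.
\end{corollary}

\begin{proof}
Mix $y$ with a welfare-optimal and a revenue-optimal outcome, each with weight $2\alpha$. The result is at least $(1-4\alpha)y+2\alpha\OPT$. Apply Proposition~\ref{prop:path} with $O=\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eptas}}\label{sec:combine}

Let $D=\lceil36/\eps\rceil$, $\gamma=1/D$ and $K=32D^3$. If $n\le D^2+4K+2$, use Proposition~\ref{prop:few}.

If $\alpha\le\gamma/4$, use the list of Proposition~\ref{prop:path} for $O=\emptyset$. Given an auction $A$, mix in the two optimal auctions with weight $\gamma$ each, obtaining $y\ge(1-2\gamma)\out(A)+\gamma\OPT$. Some listed auction has outcome at least $(1-2\gamma)y-\frac{\gamma}{2}\OPT\ge(1-4\gamma)\out(A)$.

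Assume from now on that $n>D^2+4K+2$ and $\alpha>1/(4D)$. Then $\sum_{i\ge3}\rho_i\le\ln(1/\alpha)\le D$. Call buyer $i$ \emph{steady} if $i\ge D^2+2$. A steady buyer has $\rho_i\le\gamma$, and any set of steady buyers is entirely at its modes with probability at least $1/(4D)$. The \emph{core} $S$ is the union of the following sets:
\begin{itemize}[itemsep=0pt]
\item the buyers who are not steady;
\item the first $2K$ steady buyers;
\item for each of the two coordinates, $K$ steady buyers with the largest $\tau_i$ in that coordinate.
\end{itemize}
At least two buyers lie outside $S$. Define
\[
\rho=\max_{i\notin S}\rho_i,\qquad\tau=\max_{i\notin S}\tau_i,\qquad\xi=\rho\,\OPT+\tau .
\]
All our additive errors will be small multiples of $\xi$. The next lemma, proved in Appendix~\ref{app:floor}, turns them into multiplicative errors.

\begin{lemma}\label{lem:floor}
For every auction $A$ there is an auction $A'$ with $\out(A')\ge(1-24\gamma)\out(A)$ and $\out(A')\ge D\xi$.
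\end{lemma}

\xhdr{The algorithm.}
Let $b\notin S$ have the largest mode among the buyers outside $S$, and let $O=[n]\setminus(S\cup\{b\})$. Let $\cI'$ be the market in which $b$ has value $m_b$ with certainty, and write $\out'$ for outcomes in $\cI'$. Since $c_b(m_b)\ge(1-\gamma)(m_b,m_b)$, we have $(m_b,m_b)\le2\OPT$. Hence in $\cI'$ we have $\beta\le2\OPT$ and $\Delta_O\le4\xi$, where $\OPT$ still refers to $\cI$.

Compute a $\gamma$-cover for the buyers $S\cup\{b\}$ of $\cI'$ by Proposition~\ref{prop:few}. Compute the list for $\cA_O$ in $\cI'$ by Proposition~\ref{prop:path}. For each $B_0$ in the first list and $B_1$ in the second, let $B$ run $B_1$ on $E_O$ and $B_0$ elsewhere. A line of a buyer not in $O$ lies inside $E_O$ or is disjoint from it, and outsiders win only through $B_1$. So $B$ is an auction, and
\begin{equation}\label{eq:split}
\out'(B)=(1-\Pr[E_O])\,\out'(B_0)+\out'(B_1).
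\end{equation}
To return to $\cI$, run $B$ with $m_b$ in place of the bid of $b$. If $b$ is selected, sell to her only if $v_b\ge m_b$. This is an auction with outcome at least $(1-\gamma)\out'(B)$, and we output it. Its exact outcome follows from \eqref{eq:split} and the winning probability of $b$. As $|S|=O(\eps^{-3})$, the running time is as claimed.

\xhdr{The guarantee.}
Fix $A$, and take $A'$ from Lemma~\ref{lem:floor}. We first bound the contribution of the event $v_b\ne m_b$ in $A'$. For each fixed $v_b$, the sales to the other buyers form an auction among them, so these sales contribute at most $\rho\,\OPT$. On a $b$-line with price above $m_b$, sales to $b$ contribute at most $\tau_b$, conditional on the line. With a price at most $m_b$, her off-mode values contribute at most $\tau_b+\rho_b(m_b,m_b)$. The total is at most $3\rho\,\OPT+\tau\le3\xi$.

Restricting $A'$ to $v_b=m_b$ therefore gives an auction for $\cI'$ with outcome at least $\out(A')-3\xi$. Whenever an outsider $i$ wins with $v_i\le m_i$, sell to $b$ instead. This preserves monotonicity, because $b$ has only one value. No winning value or payment decreases, because $m_b\ge m_i$. The resulting auction sells to outsiders only above their modes, so it splits as in \eqref{eq:split} into an auction for $S\cup\{b\}$ and a member of $\cA_O$. Hence one of the auctions $B$ satisfies
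\[
\out'(B)\ge(1-2\gamma)\big(\out(A')-3\xi\big)-4\xi\ge(1-9\gamma)\out(A'),
\]
where we used $\xi\le\gamma\,\out(A')$. The corresponding output has outcome at least
\[
(1-\gamma)(1-9\gamma)(1-24\gamma)\out(A)\ge(1-\eps)\out(A).
\]
This proves Theorem~\ref{thm:eptas}.\qed

\section{Hardness of the Pareto Frontier}\label{sec:hard}

This section answers Question 2.

\begin{theorem}\label{thm:nofptas}
Fix $n\ge3$. Unless $\mathrm{P}=\mathrm{NP}$, there is no FPTAS for markets with $n$ independent regular buyers.
\end{theorem}

\begin{theorem}\label{thm:nexp}
When $n$ is part of the input, the exact problem is NEXP-complete under polynomial-time many-one reductions, even for independent regular buyers.
\end{theorem}

The number three is best possible, by the two-buyer FPTAS of \citet{dpps12}. Every weighted sum of the two objectives can be maximized in polynomial time, so a reduction must use the two constraints together. Both theorems follow from one embedding, given in Section~\ref{sec:embed}. We derive Theorem~\ref{thm:nofptas} in Section~\ref{sec:three} and Theorem~\ref{thm:nexp} in Appendix~\ref{app:nexp}.

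\subsection{A Unified Framework: Packing Lines}\label{sec:embed}

\begin{definition}[Line packing]
Let $X=X_1\times\dots\times X_n$, where $n\ge3$ and the $X_j$ are explicitly given nonempty finite sets. A \emph{line in direction $i$} is specified by $x_{-i}\in X_{-i}$. A \emph{packing} is a set of pairwise disjoint lines. Weights are given by $R$ \emph{terms}. Term $r$ has a direction $i(r)$ and \emph{factors} $a_{r,j}:X_j\to\mathbb{Z}$ for $j\ne i(r)$. The line $x_{-i}$ has weight
\[
w_i(x_{-i})=\sum_{r:\,i(r)=i}\ \prod_{j\ne i}a_{r,j}(x_j).
\]
We write $w(L)$ for the total weight of a set $L$ of lines.
\end{definition}

\begin{proposition}\label{prop:embed}
From a line packing instance one can compute in polynomial time a market with $n$ regular buyers, rationals $C$ and $\zeta>0$, and positive integers $G_i$ and $F_j(x_j)$, with the following properties. Give the line $x_{-i}$ the \emph{size} $G_i\prod_{j\ne i}F_j(x_j)$. For a set $L$ of lines with total size $s(L)$, put $y(L)=\big(C+\zeta s(L),\,C-\zeta s(L)\big)$.
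\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every packing $L$, some auction has outcome at least $y(L)-\frac{\zeta}{8}(1,1)$.
\item Every auction $B$ determines a packing $L_B$, in which membership is decided by one evaluation of $B$. If $\out(B)\ge y(L)-\frac{3\zeta}{8}(1,1)$ for a set $L$ of lines, not necessarily a packing, then $w(L_B)=w(L)$.
\item $F_j(x_j)$ depends on $x_j\in X_j$ only through the numbers $a_{r,j}(x_j)$.
\item For fixed $n$ and $R$, the number $1/\zeta$ and all values are bounded by a polynomial in $\sum_j|X_j|$ and $\max|a_{r,j}(x_j)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By adding terms with zero factors, assume that each direction has a term. Order each $X_j$ arbitrarily, and add a least element $\bot$ to obtain $Y_j$. Let $Y=\prod_jY_j$. Extend the factors by $a_{r,j}(\bot)=0$ for $j\ne i(r)$, and put $a_{r,i(r)}(x)=\ind{x=\bot}$. Let $\omega_i(x)=\sum_{r:i(r)=i}\prod_ja_{r,j}(x_j)$ for $x\in Y$. Then $\omega_i(x)=w_i(x_{-i})$ if $x_i=\bot$ and $x_{-i}\in X_{-i}$, and $\omega_i(x)=0$ otherwise.

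\xhdr{Step 1: Storing the weight in one digit.}
We construct positive integers $F_j(x_j)$ for $x_j\in Y_j$ and distinct positive integers $U_i$ with the following property. For every tuple $\mathbf{A}=(A_1,\dots,A_n)$ of subsets of $Y$, the integer
\[
\Psi(\mathbf{A})=\sum_iU_i\sum_{x\in A_i}\prod_jF_j(x_j)
\qquad\text{determines}\qquad
\omega(\mathbf{A})=\sum_i\sum_{x\in A_i}\omega_i(x).
\]
Put $a_{R+1,j}\equiv1$, $Q=n(R+1)+1$, $h(r)=r+Qr^2$ and $T=nh(R)$. Suppose that $r,r_1,\dots,r_n\in[R+1]$ satisfy $\sum_jh(r_j)=nh(r)$. Reducing modulo $Q$ gives $\sum_jr_j=nr$, and then $\sum_jr_j^2=nr^2$. Hence $\sum_j(r_j-r)^2=0$, and every $r_j$ equals $r$. Define polynomials
\[
F_j(x_j;t)=\sum_{r=1}^{R+1}a_{r,j}(x_j)\,t^{h(r)},\qquad U_i(t)=\sum_{r\le R:\ i(r)=i}t^{\,T-nh(r)} .
\]
By the observation just made, the coefficient of $t^T$ in $U_i(t)\prod_jF_j(x_j;t)$ is $\omega_i(x)$. So the coefficient of $t^T$ in the corresponding polynomial $\Psi(\mathbf{A};t)$ is $\omega(\mathbf{A})$.

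Let $a\ge1$ bound all factors in absolute value. Every coefficient of $\Psi(\mathbf{A};t)$ is at most $M=|Y|\,R\,((R+1)a)^n$ in absolute value. Substitute $t=2M+1$. An integer has at most one expansion in this base with digits in $[-M,M]$, so $\Psi(\mathbf{A})$ determines $\omega(\mathbf{A})$. Each $F_j(x_j)$ is positive, because its polynomial is monic and $t\ge a+1$. The $U_i$ are positive and have different expansions. The degrees are polynomial in $n$ and $R$, so all these integers have polynomial length. For fixed $n$ and $R$ they are polynomially bounded in the sense of (iv). Property (iii) is immediate.

\xhdr{Step 2: The market.}
Let
\[
U=\max_jU_j,\qquad \bar F=\max_j\sum_{x\in Y_j}F_j(x),\qquad \eta=\frac1{16U\bar F^{\,n+1}},\qquad \delta=\eta\bar F,\qquad \zeta=\eta^n .
\]
Then $\delta\le1/(16U)$ and $2U\delta^{n+1}=\zeta/8$. For each $x\in Y_j$, buyer $j$ has the value
\[
v_j(x)=U_j\Big(1-2\eta\sum_{x'\ge x}F_j(x')\Big)\qquad\text{with probability }\eta F_j(x).
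\]
With the remaining probability, which is at least $1-\delta$, she has the \emph{top} value $U_j$. Property (iv) follows.

The gap between a non-top value $v$ and $v^+$ is $2U_jf_j(v)$. Hence $\psi_j(v)=v-2U_jq_j(v^+)$, while $\psi_j(U_j)=U_j$. This is increasing, so the buyer is regular. For every non-top value $v$,
\begin{equation}\label{eq:tie}
|v-U_j|\le2\delta U\qquad\text{and}\qquad|\psi_j(v)+U_j|\le2\delta U .
\end{equation}
Thus $v+\psi_j(v)$ is nearly zero: at multiplier $1/2$, all non-top values are almost tied with not selling.

\xhdr{Step 3: Outcomes.}
Identify $Y$ with the set of profiles in which nobody has her top value. This set has probability at most $\delta^n$. For an auction $B$, let $B_i\subseteq Y$ be the set on which $i$ wins, and let $\mathbf{B}=(B_1,\dots,B_n)$. Call $B$ \emph{canonical} if, outside $Y$, it sells to the buyer with the largest $U_j$ among those at their top values. Let $C$ be the expectation of this largest $U_j$, counted as $0$ on $Y$. It is computable in polynomial time by independence. By \eqref{eq:virtual} and \eqref{eq:tie}, a canonical auction satisfies
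\begin{equation}\label{eq:canon}
\big|\out(B)-\big(C+\zeta\Psi(\mathbf{B}),\,C-\zeta\Psi(\mathbf{B})\big)\big|\le\tfrac{\zeta}{8}(1,1).
\end{equation}

For any auction, $\Wel+\Rev$ is the expectation of the winner's $v+\psi_j(v)$. This quantity equals $2U_j$ at a top value, and is at most $4\delta U\le1/4$ at other values. The $U_j$ are distinct positive integers, so a non-canonical decision loses at least $1$ at the profile concerned. Every profile outside $Y$ has probability at least $\eta^{n-1}/2>\zeta$. The profiles in $Y$ add at most $4U\delta^{n+1}=\zeta/4$. Hence a non-canonical auction has
\begin{equation}\label{eq:noncanon}
\Wel(B)+\Rev(B)<2C-3\zeta/4 .
\end{equation}

\xhdr{Step 4: Packings and auctions.}
For a set $L$ of lines, let $\mathbf{A}^L$ be the tuple whose $i$-th set is the union of $Y_i\times\{x_{-i}\}$ over the lines $x_{-i}$ of $L$ in direction $i$. With $G_i=U_i\sum_{x\in Y_i}F_i(x)$, we have $\Psi(\mathbf{A}^L)=s(L)$ and $\omega(\mathbf{A}^L)=w(L)$.

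If $L$ is a packing, these sets are disjoint. Allocate according to them on $Y$, and canonically elsewhere. This is monotone, since a winner in $Y$ who moves to her top value is the only buyer at a top value. Now \eqref{eq:canon} gives (i).

For (ii), let $L_B$ consist of the lines $x_{-i}\in X_{-i}$ with $(\bot,x_{-i})\in B_i$. By monotonicity, $i$ wins on the whole of such a line. So $L_B$ is a packing, and $w(L_B)=\omega(\mathbf{B})$. Suppose that $\out(B)\ge y(L)-\frac{3\zeta}{8}(1,1)$. By \eqref{eq:noncanon}, $B$ is canonical. The two coordinates of \eqref{eq:canon} then give $|\Psi(\mathbf{B})-s(L)|\le1/2$. Both numbers are integers, so $\Psi(\mathbf{B})=\Psi(\mathbf{A}^L)$. By Step 1, $w(L_B)=w(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nofptas}}\label{sec:three}

We use an FPTAS to compute the independence number $\iota$ of a graph, which is NP-hard. Let the vertices be $[N]$ and the edges be $[M]$, with $M\ge1$, and let edge $e$ have ends $p_e$ and $p'_e$. Take $X_1=X_2=[N]$ and $X_3=[M]$. If $n>3$, let the other $X_j$ be singletons and give weight zero to lines in those directions. Put
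\[
w_3(x_1,x_2)=1-(x_1-x_2)^2,\qquad w_1(x_2,e)=1-(x_2-p_e)^2,\qquad w_2(x_1,e)=1-(x_1-p'_e)^2 .
\]
The identity $1-(g-g')^2=(1-g^2)\cdot1+2g\cdot g'+1\cdot(-g'^2)$ writes each weight function with three terms whose factors are polynomially bounded.

The lines of positive weight all have weight $1$. Writing $*$ for the free coordinate, they are the \emph{node lines} $(p,p,*)$ and, for each edge $e$, the \emph{first connector} $(*,p_e,e)$ and the \emph{second connector} $(p'_e,*,e)$. The two connectors of $e$ meet each other. The first meets the node line of $p_e$, and the second meets that of $p'_e$. There are no other intersections.

The maximum weight of a packing is $M+\iota$. Indeed, the node lines of an independent set extend by one connector per edge. Conversely, suppose a packing has $k$ node lines whose vertices span $k'$ edges. Then it has at most $M-k'$ connectors, and $k-k'\le\iota$.

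Apply Proposition~\ref{prop:embed}, let $U$ be the largest value in the market, and put $\eps=\zeta/(4U)$. By (iv), an FPTAS computes an $\eps$-cover in time polynomial in the size of the graph. Let $L$ be an optimal packing, and let $A$ be the auction given by (i). Since $\out(A)\le(U,U)$, the cover contains an auction $B$ with
\[
\out(B)\ge\out(A)-\tfrac\zeta4(1,1)\ge y(L)-\tfrac{3\zeta}{8}(1,1).
\]
By (ii), $w(L_B)=M+\iota$. There are polynomially many lines, so we can compute the packing of every auction in the cover. The largest of their weights is $M+\iota$.\qed

\appendix

\section{Proofs Deferred from Section~\ref{sec:approx}}

\subsection{Proof of Lemma~\ref{lem:pieces}}\label{app:pieces}

Sort the weights as $w_1\ge\dots\ge w_m$, and let $W_s=\sum_{l\ge s}w_l$. Put $\eta=1/(2D^3)$, $H=4D^7$ and $N=(D+1)(2H+D)$. If $m\le N$, use singletons. Otherwise there are two cases.

\xhdr{Case 1: $w_s\le\eta W_s$ for some $s\le N$.}
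Make the elements before $s$ singletons, and keep their colors. Cut the remaining elements greedily into pieces, closing a piece as soon as its weight reaches $\eta W_s$. This gives at most $1/\eta+1$ pieces, each of weight at most $2\eta W_s$.

Among the elements from $s$ on, the heaviest color has weight at least $W_s/D$. Give pieces to each other color until its former weight on these elements is reached. The total excess is at most $2\eta DW_s=W_s/D^2$. So the pieces do not run out, and the heaviest color, which takes the rest, keeps a fraction $1-1/D$ of its weight.

\xhdr{Case 2: $w_s>\eta W_s$ for all $s\le N$.}
Make the first $N$ elements singletons, and let the rest be one piece. We have $W_{s+1}<(1-\eta)W_s$ for $s\le N$, and $(1-\eta)^H\le1/(\eta H)=\eta/D$. Therefore
\begin{equation}\label{eq:decay}
W_{s+H}\le w_s/D\qquad\text{whenever }s+H\le N .
\end{equation}
Split $[N]$ into $D+1$ consecutive windows of length $2H+D$. Given a coloring, some window $\{s+1,\dots,s+2H+D\}$ contains the first element of no color. It is not the first window, so $s\ge1$.

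Keep the colors of elements $1,\dots,s+H$. A color that appears before the window has weight at least $w_s$, and by \eqref{eq:decay} it loses at most $w_s/D$. Every other color appears only after the window, so its weight is at most $W_{s+2H+D}\le w_{s+H+D}$. Give each such color its own element among $s+H+1,\dots,s+H+D$. Give all remaining elements the color of element $1$.\qed

\subsection{Proof of Lemma~\ref{lem:floor}}\label{app:floor}

We modify the auction in four rounds. Each round clears an event at small cost and then runs another auction on it.

\xhdr{Clearing an event.}
Let $P$ be a set of $K$ steady buyers. Split it into $D$ groups $P_1,\dots,P_D$ of size $32D^2$. Let $H_s$ be the event that some member of $P_s$ is off mode and all of $P\setminus P_s$ are at their modes. These events are disjoint, and so are the events $T_s$ that the winner belongs to $P_s$. Choose $s$ such that twice the share of $H_s$ plus the share of $T_s$ is at most $6\gamma$. Raise prices as follows:
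\begin{itemize}[itemsep=0pt]
\item members of $P_s$ always get price $\infty$;
\item a buyer $i\notin P$ gets price $\infty$ on all $i$-lines inside $H_s$;
\item a buyer $i\in P\setminus P_s$ gets price $m_i^+$ on each $i$-line that contains a profile of $H_s$ at which she wins.
\end{itemize}
The item is now unsold on $H_s$. A profile that has become unsold lies in $T_s\cup H_s$, or lies below the mode on a line of the third kind. On such a line, the values below $m_i$ have total probability at most $\rho_i\le f_i(m_i)$, and they pay the same price as $m_i$ when they win. So they contribute no more than the modal profile of the line, which is in $H_s$. That profile has one winner and is charged only once. We have therefore kept a fraction $1-6\gamma$ of the outcome.

\xhdr{Using the event.}
Fix one of the two coordinates; the bounds in (a) and (b) refer to it. Both additions below sell only on $H_s$, and only on lines whose price is now $\infty$. Hence the result is an auction, and by \eqref{eq:lines} the outcomes add.

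\begin{enumerate}[label=(\alph*)]
\item Let $P$ be the $K$ steady buyers placed in the core for their large $\tau_i$ in this coordinate. For $i\in P_s$, choose a price above $m_i$ that attains $\tau_i$, and offer it whenever all other members of $P$ are at their modes. At most one offer is accepted. The gain is at least $32D^2\cdot\tau/(4D)=8D\tau$.

\item Split the first $2K$ steady buyers into two sets $P',P''$ of size $K$. Write $\OPT(Q)$ for the optimum when only the buyers in $Q$ are present. In any auction, once the values outside $Q$ are fixed, the sales to $Q$ form an auction among $Q$. Therefore
\[
\OPT\le\OPT([n]\setminus P')+\OPT(P')\le\OPT([n]\setminus P')+\OPT([n]\setminus P'').
\]
Choose $P\in\{P',P''\}$ with $\OPT([n]\setminus P)\ge\OPT/2$. On $H_s$, run an optimal auction among $[n]\setminus P$. The event $H_s$ depends only on the values of $P$. Counting the profiles with exactly one off-mode member gives $\Pr[H_s]\ge32D^2\cdot\rho/(4D)=8D\rho$. So the gain is at least $4D\rho\,\OPT$.
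\end{enumerate}

Perform one round of each kind for each coordinate, each time clearing an event in the current auction. The final auction $A'$ satisfies $\out(A')\ge(1-6\gamma)^4\out(A)\ge(1-24\gamma)\out(A)$. After a round, the relevant coordinate is at least the gain of that round, and the later rounds keep a fraction $(1-6\gamma)^3\ge1/2$ of it. Hence $\out(A')\ge2D\max\{\rho\,\OPT,\tau\}\ge D\xi$.\qed

\section{Proof of Theorem~\ref{thm:nexp}}\label{app:nexp}

The problem is in NEXP: guess the winner at every profile, check monotonicity, and compute the outcome.

For hardness we use dependency quantified Boolean formulas. An instance consists of a formula $\phi(x_1,\dots,x_m,z_1,\dots,z_k)$ and sets $D_1,\dots,D_k\subseteq[m]$. It is \emph{true} if there are Boolean functions $z_j(x)$, with $z_j$ depending only on the coordinates in $D_j$, such that $\phi(x,z(x))$ holds for all $x\in\{0,1\}^m$. Deciding truth is NEXP-complete \citep{pra01}. We may assume that $\phi$ is in 3-CNF, by introducing for each gate a variable that may depend on all of $x$.

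Proposition~\ref{prop:embed} requires us to name the total size of the packing we seek. We pass through 3-coloring, whose symmetry makes that size known in advance.

\xhdr{Step 1: A family of colorings.}
The standard reduction from 3-SAT to 3-coloring \citep{gjs76} gives a graph with a triangle $\mathsf{T},\mathsf{F},\mathsf{N}$ and, for each variable, a vertex adjacent to $\mathsf{N}$. Read a variable as true if it has the color of $\mathsf{T}$. A proper coloring of these vertices extends to the whole graph exactly when it satisfies $\phi$.

Call the edges of this graph \emph{active} at every $x$. Add an edge from the vertex of $x_l$ to $\mathsf{F}$ that is active when $x_l=1$, and an edge to $\mathsf{T}$ that is active when $x_l=0$. Let $N_l$ consist of the triangle and the vertices of those $z_j$ with $l\notin D_j$.

Consider families $\chi=(\chi_x)_{x\in\{0,1\}^m}$ of vertex colorings with colors in $\mathbb{Z}_3$. Call $\chi$ \emph{consistent} if $\chi_x(u)$ does not depend on $x_l$ whenever $u\in N_l$. Call it \emph{proper} if each $\chi_x$ is proper on the edges active at $x$. In a consistent family the triangle has fixed colors. It follows that the formula is true if and only if a consistent proper family exists.

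\xhdr{Step 2: The lines.}
A \emph{node} is a pair $(u,c)$ of a vertex and a color. There is a \emph{conflict} between $(u,c)$ and $(u,c')$ for $c\ne c'$, which is always active. For each edge $uu'$ and color $c$, there is a conflict between $(u,c)$ and $(u',c)$, which is active when the edge is. Write $p_e,p'_e$ for the two nodes of conflict $e$.

The grid has $m+4$ coordinates. The first two range over nodes. The third ranges over the disjoint union of the conflicts and $[m]$. The others are the bits of $x$ and a \emph{shift} $g\in\mathbb{Z}_3$. Call a pair $(x,g)$ a \emph{layer}. Let $W=(m+4)|X|+1$, which exceeds the number of lines. The following lines have positive weight, and all others have weight zero:
\begin{itemize}[itemsep=0pt]
\item in each layer, for each active conflict $e$, the first connector $(*,p_e,e)$ and the second connector $(p'_e,*,e)$, each with weight $W^2$;
\item in each layer, for each node $p$, the node line $(p,p,*)$, with weight $W$;
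\item for each $l\in[m]$, each $(x_{-l},g)$ and each node $p=(u,c)$ with $u\in N_l$, the \emph{link} that runs in the direction of $x_l$ and has first three coordinates $(p,p,l)$, with weight $1$.
\end{itemize}
Whether a conflict is active depends on at most one bit of $x$. So these weights are given by polynomially many terms, each a multiple of a product of indicators, and no factor depends on $g$. Within a layer, connectors and node lines meet as in Section~\ref{sec:three}. A link meets the node line of $p$ in each of the two layers that it joins. There are no other intersections among these lines.

\xhdr{Step 3: The target.}
For a consistent family $\chi$, proper or not, define a set $L(\chi)$ of lines. In layer $(x,g)$, select the nodes $(u,\chi_x(u)+g)$ and take their node lines. For each active conflict $e$, take the second connector if $p_e$ is selected, and the first connector otherwise. Take every link whose node is not selected; by consistency this condition is the same in both of its layers. If $\chi$ is proper, then $L(\chi)$ is a packing.

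For fixed $x$, each node is selected for exactly one of the three shifts. So, as $g$ varies, each node line and each second connector is taken once, while each first connector and each link is taken twice. By Proposition~\ref{prop:embed}(iii), the size of a line does not depend on $g$. Hence $s(L(\chi))$ is the same for all consistent $\chi$.

This number is computable in polynomial time. It is a sum of polynomially many expressions, each of which sums a product of one-bit functions over a subcube and therefore factorizes. Let $\chi^0$ be the consistent family that colors everything $0$. The reduction outputs the market of Proposition~\ref{prop:embed} and the target $y(L(\chi^0))-\frac\zeta8(1,1)$.

\xhdr{Step 4: Correctness.}
If the formula is true, take a consistent proper family $\chi$. Then $L(\chi)$ is a packing with $y(L(\chi))=y(L(\chi^0))$, and Proposition~\ref{prop:embed}(i) gives an auction that meets the target.

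Conversely, suppose that an auction $B$ meets the target. By Proposition~\ref{prop:embed}(ii), the packing $L_B$ has the same weight as $L(\chi^0)$. Reading this weight in base $W$ shows that the two sets have equally many connectors, equally many node lines and equally many links. We use these three counts in turn.

A packing has at most one connector for each active conflict in each layer. So $L_B$ has exactly one, and no active conflict has both of its node lines in $L_B$. In particular, each vertex has at most one node line per layer. By the second count it has exactly one, so the node lines define a proper coloring in every layer. Finally, fix $l$, $(x_{-l},g)$ and $u\in N_l$. At most two of the three corresponding links lie in $L_B$, and two are possible only if $u$ has the same color in both layers. By the third count there are always two. The layers with $g=0$ therefore give a consistent proper family, and the formula is true.\qed

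\end{document}
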